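\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Hb}{\bar H}
\newcommand{\Eb}{\bar E}
\newcommand{\cb}{\bar\chi}
\newcommand{\Om}{\bar\Omega_m}
\newcommand{\OL}{\bar\Omega_\Lambda}

\begin{document}

\title{Sharp limits on $f(T)$ gravity from CMB-calibrated standard sirens\\
with the third-generation gravitational-wave detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $f(T)$ gravity the distance of a standard siren is changed both by the expansion history and by gravitational-wave friction. We prove that the two effects cannot cancel once the matter density and the distance to last scattering are fixed by the cosmic microwave background (CMB). The result is nonperturbative and holds for an infinite-dimensional class of functions $f$ without phantom crossing, which includes the power-law and exponential models. Let $R(z)$ be the siren distance divided by the CMB $\Lambda$CDM prediction, and let $\Eb(z)$ be the normalized $\Lambda$CDM expansion rate. The value of $R$ at a single redshift then bounds the whole history of the gravitational coupling, $\sup|1-1/f_T|\le|1-R^{-2}|/(1-1/\Eb)$, and limits the fractional shift of the Hubble constant to $|1-R^{-2}|$. Both bounds are sharp. We apply them analytically to 1000 bright sirens seen by Einstein Telescope and two Cosmic Explorers. For $f(T)=T+\alpha(-T)^\beta$ we find $\Delta\beta=0.010$ even if every event lies at the detection threshold, and $0.005$ for a signal-to-noise ratio of 30, compared with the earlier forecast $\Delta\beta\simeq0.03$. The same threshold events limit $|1-1/f_T|$ to $1.2\%$ at all redshifts for the entire class.
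\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe may signal a departure from general relativity (GR) on large scales. One widely studied alternative is $f(T)$ gravity, whose Lagrangian is a function of the torsion scalar~\cite{Cai2016,Bahamonde}. Power-law~\cite{Bengochea} and exponential~\cite{Linder,Awad} choices of $f$ produce late acceleration. Such models continue to be fitted to distance data, partly because some of them raise the Hubble constant~\cite{Bouhmadi,Zheng}.

Gravitational waves (GWs) travel at the speed of light in this theory but feel an extra friction~\cite{Cai2018}, so that the GW and electromagnetic luminosity distances differ~\cite{Belgacem1,Nunes}. Zhang and Zhang~\cite{Zhang} combined mock Einstein Telescope (ET) sirens with electromagnetic data and obtained an error $\Delta\beta\simeq0.08$ on the power-law index. The $0.8\%$ forecast of Belgacem \emph{et al.}~\cite{Belgacem2} for a phenomenological distance ratio corresponds to $\Delta\beta\simeq0.02$. The closest work to ours is that of Chen, Wang, Zu, and Fan~\cite{Chen}. They simulated on-axis mergers for ET and two Cosmic Explorers (ET+2CE), added supernovae and baryon acoustic oscillations, and found $\Delta\beta\simeq0.03$. That error hardly changes between 100 and 1000 events. The $f(T)$ forecasts all assume a formula for $f$, while flexible reconstructions such as Ref.~\cite{Colangeli} constrain the distance ratio rather than the Lagrangian.

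In this paper we remove the need for a formula and reduce the error on $\beta$. We calibrate the sirens against the distance to last scattering measured by the cosmic microwave background (CMB). Three ideas behind this choice are known. The CMB determines high-redshift distances and the age of the Universe very well~\cite{Knox,KCS}. Fixing a high-redshift distance compensates much of a change in the dark energy equation of state, but does not compensate GW friction~\cite{Belgacem2}. Nonphantom dark energy lowers the inferred Hubble constant, and phantom dark energy raises it~\cite{Banerjee,Bouhmadi}. Our contributions are the sharp inequalities of Theorem~\ref{thm}, the optimal test that follows from them, and the resulting forecast. No simulation is used. The numbers come from published CMB errors and elementary integrals evaluated by hand.

Section~\ref{sec:fT} gives the equations and defines the class of models. Section~\ref{sec:base} introduces the CMB baseline and proves the main theorem. Section~\ref{sec:signal} describes the siren sample and the confidence limits. The forecasts and their limitations are discussed in Sec.~\ref{sec:results}, and we conclude in Sec.~\ref{sec:concl}.

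\section{$f(T)$ gravity}\label{sec:fT}

\subsection{Dynamical evolution}

We set $c=1$ and write $f(T)=T+F(T)$. A prime denotes $d/dz$, and a subscript 0 denotes $z=0$. For the flat vierbein ${\rm diag}(1,a,a,a)$ one has $T=-6H^2$, and the Friedmann equation is~\cite{Cai2016}
\begin{equation}\label{eq:fried}
H^2=U+X,\qquad U=\frac{8\pi G}{3}(\rho_m+\rho_r),\qquad X=\frac{2TF_T-F}{6}.
\end{equation}
Here $X$ is the effective dark energy. The proofs use only that $\sqrt U$ is a smooth, increasing, convex function of $z$, as it is for matter and radiation. Define
\begin{equation}
\phi=f_T,\qquad W=HF_T=H(\phi-1),\qquad P=H\phi=H+W .
\end{equation}
Differentiation gives $dW/dH=F_T+2TF_{TT}$ and $dX/dH=-2H\,dW/dH$. Together with Eq.~\eqref{eq:fried}, this yields
\begin{equation}\label{eq:basic}
X'=-2HW',\qquad P'=\frac{U'}{2H}.
\end{equation}
Conversely, take an increasing $H(z)$, put $X=H^2-U$, and solve the first of Eqs.~\eqref{eq:basic} for $W$. Then
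\begin{equation}\label{eq:recon}
F=-12HW-6X
\end{equation}
satisfies $F_T=W/H$ and reproduces this history.

Throughout, $f$ is twice continuously differentiable, and the expanding solution exists for all $z\ge0$ with $f_T>0$ and $f_T+2Tf_{TT}>0$. The last quantity equals $dP/dH$, so $H'>0$.

\subsection{Power-law model and monotone models}

For $F=\alpha(-T)^\beta$ with $\beta<1/2$ and $0<X_0<H_0^2$, and with $E=H/H_0$, we have
\begin{equation}\label{eq:power}
X=X_0E^{2\beta},\qquad \phi=1+\frac{\beta}{1-2\beta}\frac{X_0}{H_0^2}E^{2\beta-2}.
\end{equation}
Thus $W\propto E^{2\beta-1}$ keeps its sign and decreases in modulus toward the past. This is the only property that we need.

We call a model \emph{monotone, with sign} $s=\pm1$, if
\begin{equation}\label{eq:class}
sW\ge0\quad\text{and}\quad sW'\le0\qquad\text{for all }z\ge0 .
\end{equation}
By Eq.~\eqref{eq:basic}, $sX$ is then nondecreasing in $z$. The effective dark energy is nonphantom for $s=+1$ and phantom for $s=-1$.

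Since $W=-\frac1{12}dF/dH$, the condition is easy to check. Subject to the regularity conditions above, it holds for $F\propto1-e^{-pE}$ with $p>0$~\cite{Linder}, for $F\propto1-e^{-pE^2}$ with $p\ge1/2$, and for $f=Te^{\lambda T_0/T}$ with $\lambda>0$~\cite{Awad}. By Eq.~\eqref{eq:recon}, the class contains a free function.

\subsection{GW propagation in $f(T)$ gravity}

Tensor modes obey $\ddot h+(3H+\dot\phi/\phi)\dot h+k^2h/a^2=0$~\cite{Cai2018}, so their amplitude inside the horizon scales as $1/(a\sqrt\phi)$. The siren distance is therefore~\cite{Belgacem1,Nunes,Ferreira}
\begin{equation}\label{eq:dgw}
d_L^{gw}(z)=(1+z)\,\chi(z)\sqrt{\frac{\phi_0}{\phi(z)}},\qquad \chi(z)=\int_0^z\frac{d\tilde z}{H(\tilde z)} .
\end{equation}
This is the integrated form of the propagation law used in Ref.~\cite{Chen}, and we adopt it as well. The degeneracy between $\Omega_m$ and $\beta$ reported there has a counterpart for every $f$.

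\begin{proposition}\label{prop:deg}
For any $f$, monotone or not, and with radiation neglected,
\begin{equation}
d_L^{gw}=\frac{z}{H_0}\left[1+\left(1-\frac{3\Omega_m}{4\phi_0}\right)z+o(z)\right],\qquad \Omega_m=\frac{U_0}{H_0^2}.
\end{equation}
\end{proposition}
\begin{proof}
We have $\chi=(z/H_0)[1-zH_0'/(2H_0)+o(z)]$. From $\phi=P/H$ we get $\sqrt{\phi_0/\phi}=1+zH_0'/(2H_0)-zP_0'/(2P_0)+o(z)$. The terms in $H_0'$ cancel in Eq.~\eqref{eq:dgw}, and Eq.~\eqref{eq:basic} gives $P_0'/P_0=3\Omega_m/(2\phi_0)$.
\end{proof}

To this order, friction exactly cancels the effect of the dark energy equation of state, and the sirens see $\Lambda$CDM with matter fraction $\Omega_m/\phi_0$. Separating $\phi_0$ from $\Omega_m$ then depends on the external calibration, to which we now turn.

\section{Current observations and the siren baseline}\label{sec:base}

\subsection{Cosmic microwave background}

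A monotone model obeys $|\phi-1|\le|\phi_0-1|/E$ and, by Eq.~\eqref{eq:basic}, $|X-X_0|/H^2\le2|\phi_0-1|/E$. At last scattering, $z_*\simeq1090$, one has $1/E\simeq4\times10^{-5}$, so the sound horizon is standard. We therefore use the usual compressed form of the CMB data, in which they determine the function $U(z)$ and the distance $\chi(z_*)$.

The \emph{baseline} is the flat $\Lambda$CDM model with the same $U$ and the same distance to last scattering. Marking its quantities with a bar, we have
\begin{equation}\label{eq:anchor}
\Hb^2=U+\bar X,\qquad \bar X={\rm const}>0,\qquad \cb(z_*)=\chi(z_*),\qquad \Eb=\Hb/\Hb_0 .
\end{equation}
Both $U$ and $\Hb$ are convex, because $\sqrt U$ is convex and positive. The combination of SPT-3G, ACT, and Planck gives (Table I of Ref.~\cite{SPT})
\begin{equation}\label{eq:cmb}
\Hb_0=67.19\pm0.38\ {\rm km\,s^{-1}Mpc^{-1}},\qquad \Om=0.3175\pm0.0055,\qquad \bar t_0=13.805\pm0.014\ {\rm Gyr},
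\end{equation}
where $\bar t_0$ is the age of the baseline model.

\subsection{Siren distances relative to the baseline}

Let $\bar d_L=(1+z)\cb$, and define
\begin{equation}\label{eq:R}
y=\frac{\Hb}{H},\qquad r=\frac{\chi}{\cb},\qquad R=\frac{d_L^{gw}}{\bar d_L}=r\sqrt{\frac{\phi_0}{\phi}} .
\end{equation}
Since $d\chi=y\,d\cb$, the ratio $r(z)$ is the average of $y$ over $[0,z]$ with measure $d\cb$. In particular, $r(0)=y(0)$.

\begin{lemma}\label{lem}
Consider a monotone model of sign $s$ that satisfies Eq.~\eqref{eq:anchor}. For $0\le z\le z_*$:
\begin{enumerate}
\item[(i)] $s(r-1)\ge0$;
\item[(ii)] $s(r-y)\ge0$, and $sr$ is nonincreasing;
\item[(iii)] $s\int_0^zu\,d\chi\le s\,r(z)\int_0^zu\,d\cb$ for every smooth nondecreasing function $u$;
\item[(iv)] $s(P_0-\Hb_0)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $s(H^2-\Hb^2)=s(X-\bar X)$ is nondecreasing. Because $\chi(z_*)=\cb(z_*)$, it vanishes at some $z_c\le z_*$. Hence $s(y-1)\ge0$ for $z\le z_c$, and $s(y-1)\le0$ for all $z\ge z_c$. Thus $s(\chi-\cb)$ starts from zero, is nondecreasing up to $z_c$, and is then nonincreasing until it returns to zero at $z_*$.

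(ii) On $[0,z_c]$ the function $s(1-y^{-2})=|X-\bar X|/\Hb^2$ is nonincreasing, and therefore so is $sy$. Its average $sr$ is then at least $sy$. On $[z_c,z_*]$ we have $sy\le s\le sr$ by (i). The second statement follows from $r'=(y-r)/(\Hb\cb)$.

(iii) Fix $z$ and put $K(\tilde z)=\chi(\tilde z)-r(z)\cb(\tilde z)$. This function vanishes at $\tilde z=0$ and at $\tilde z=z$, and $sK\ge0$ in between by (ii). Integration by parts gives $s\int_0^z u\,dK=-\int_0^z sK\,du\le0$.

(iv) Equation~\eqref{eq:basic} gives $(P-\Hb)'=\frac12U'(\chi-\cb)'$. Integrating by parts, we obtain
\begin{equation}\label{eq:parts}
s(P_0-\Hb_0)=s(P-\Hb)\big|_{z_*}+\frac12\int_0^{z_*}s(\chi-\cb)\,U''\,dz .
\end{equation}
The integral is nonnegative by (i). Beyond $z_*$ we have $s(\chi-\cb)'\le0$, so $s(P-\Hb)$ is nonincreasing there. It remains to show that its limit is nonnegative.

First, $H\to\infty$. Otherwise $P=H+W$ would be bounded, contradicting $P'=U'/(2H)$ with $U$ unbounded. Next, $W$ has finite total variation, so dominated convergence gives
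\[
\frac{|X(z)-X_0|}{H(z)}=2\int_0^z\frac{H(\tilde z)}{H(z)}\,|dW(\tilde z)|\longrightarrow0 .
\]
Hence $H-\Hb=(X-\bar X)/(H+\Hb)\to0$, and $s(P-\Hb)\to sW(\infty)\ge0$.
\end{proof}

We can now state the main result. Put
\begin{equation}
g=1-\frac1{\phi_0},\qquad b(z)=1-\frac1{\Eb(z)} .
\end{equation}
Thus $G(1-g)$ is the present value of the effective gravitational coupling $G/f_T$.

\begin{theorem}\label{thm}
Consider a monotone model of sign $s$ that satisfies Eq.~\eqref{eq:anchor}, and let $0<z\le z_*$.
\begin{enumerate}
\item[(a)] The background factor $r$ and the friction factor $\sqrt{\phi_0/\phi}$ are both at least 1 if $s=+1$, and both at most 1 if $s=-1$.
\item[(b)] The number $1-g\,b(z)$ lies between 1 and $R^{-2}(z)$. Consequently,
\begin{equation}\label{eq:main}
\sup_{\tilde z\ge0}\left|1-\frac1{\phi(\tilde z)}\right|=|g|\le\frac{|1-R^{-2}(z)|}{1-1/\Eb(z)} .
\end{equation}
\item[(c)] The ratio $H_0/\Hb_0$ lies between 1 and $R^{-2}(z)$.
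\item[(d)] Conversely, $|\ln R(z)|\le\frac32|\ln\phi_0|$.
\end{enumerate}
For every $\phi_0>0$ there is a monotone model that attains equality in Eq.~\eqref{eq:main} at all $z$. The endpoint $H_0/\Hb_0=R^{-2}<1$ in (c) is approached by models with $s=+1$.
\end{theorem}

\begin{proof}
(a) For $r$ this is Lemma~\ref{lem}(i). The function $\phi-1=W/H$ has sign $s$ and nonincreasing modulus, so $\phi$ lies between 1 and $\phi_0$. This proves the statement on friction, the inequality $sg\ge0$, and the equality in Eq.~\eqref{eq:main}.

(b) Let $s=+1$. Then $X\ge X_0$, and $H_0\le\Hb_0$ by Lemma~\ref{lem}(i) at $z=0$. Therefore
\[
E^2\ge1+\frac{U-U_0}{H_0^2}\ge1+\frac{U-U_0}{\Hb_0^2}=\Eb^2 .
\]
It follows that $\phi-1\le W_0/H\le(\phi_0-1)/\Eb$. Using $r\ge1$, we find
\[
R^{-2}\le\frac{\phi}{\phi_0}\le\frac{1+(\phi_0-1)/\Eb}{\phi_0}=1-gb\le1 .
\]

Now let $s=-1$. In this case $E\le\Eb$, and the background factor is needed to reach the bound. From $\phi=P/H$ and $H'=P'-W'$ we obtain
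\[
\phi'=(1-\phi)\frac{P'}{H}+\phi\frac{W'}{H}\ge(1-\phi)\,y^2(\ln\Hb)' ,
\]
where we used $W'\ge0$ and $P'/H=U'/(2H^2)$. Integration gives
\[
1-\phi\le(1-\phi_0)e^{-I},\qquad I=\int_0^zy^2\,d\ln\Hb .
\]
Lemma~\ref{lem}(iii) with $u=\Hb'$ shows that
\[
\int_0^zy\,d\ln\Hb=\int_0^z\Hb'\,d\chi\ge r\int_0^z\Hb'\,d\cb=r\ln\Eb .
\]
By the Cauchy--Schwarz inequality, $I\ge r^2\ln\Eb$. Hence $\phi\ge v(r^2)$, where $v(t)=1-(1-\phi_0)\Eb^{-t}$. The function $v$ is concave and $v(0)=\phi_0>0$, so $v(t)\ge t\,v(1)$ for $0\le t\le1$. Since $r\le1$,
\[
R^{-2}=\frac{\phi}{\phi_0r^2}\ge\frac{v(1)}{\phi_0}=1-gb\ge1 .
\]

(c) Lemma~\ref{lem}(i) at $z=0$ gives $sH_0/\Hb_0\le s$. For the other side, put $q=P_0/\Hb_0$ and write $P=P_0+\frac12\int_0^zU'\,d\chi$. Lemma~\ref{lem}(iii) with $u=U'/2$ gives the first inequality in
\[
sP\le s\left[q\Hb_0+r(\Hb-\Hb_0)\right]\le s\,q\,r\Hb .
\]
The second holds because $s(r-1)\ge0$ and, by Lemma~\ref{lem}(iv), $s(q-1)\ge0$. Dividing by $H$ and using Lemma~\ref{lem}(ii), we get $s\phi\le s\,q\,r\,y\le s\,q\,r^2$. Thus $sR^{-2}\le sq/\phi_0=sH_0/\Hb_0$.

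(d) Parts (ii) and (iv) of Lemma~\ref{lem} give $sr\le sr(0)=s\phi_0/q\le s\phi_0$. Since $s\phi\ge s$, we have $s\le sR^2\le s\phi_0^3$.

For sharpness in (b), take
\begin{equation}\label{eq:sqrt}
F=-6\bar X-2(\phi_0-1)\Hb_0\sqrt{-6T}.
\end{equation}
Then $X=\bar X$, $H=\Hb$, and $W$ is constant. Hence $r=1$, $\phi=1+(\phi_0-1)/\Eb$, and $R^{-2}=1-gb$ identically.

For sharpness in (c), fix $H_0<\Hb_0$. Let $X$ rise smoothly from $H_0^2-U_0$ to a constant within $0\le z\le\eta$, with the constant fixed by Eq.~\eqref{eq:anchor}. Define $F$ by Eq.~\eqref{eq:recon}, with $W=0$ for $z\ge\eta$. As $\eta\to0$, the constant tends to $\bar X$, and $P(\eta)-P_0=O(\eta)$. Thus $P_0\to\Hb_0$. At any fixed $z>0$ we have $\phi=1$ and $r\to1$, so $R^{-2}\to H_0/\Hb_0$.
\end{proof}

The square-root term in Eq.~\eqref{eq:sqrt} is known to leave the background unchanged, and its analogue in $f(Q)$ gravity has been studied with sirens~\cite{Ferreira}. The theorem shows that, for given $\phi_0$, it is the hardest monotone model for sirens to detect.

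\subsection{Uncertainty of the baseline}

From here on we neglect radiation in late-time integrals and write $\OL=1-\Om$. Define
\begin{equation}\label{eq:int}
D(z)=\int_0^z\frac{d\tilde z}{\Eb},\qquad J(z)=\int_0^z\frac{d\tilde z}{\Eb^3},\qquad L(z)=\int_0^z\frac{\ln\Eb}{\Eb^3}\,d\tilde z .
\end{equation}
Differentiating $(1+z)/\Eb$ shows that $3\OL J=D+2(1+z)/\Eb-2$.

We have $\partial\Eb^2/\partial\ln\Om=\Eb^2-1$ and $\Hb_0\bar t_0=2\,{\rm artanh}\sqrt{\OL}\big/(3\sqrt{\OL})$. It follows that
\begin{equation}
n(z)\equiv-\frac{\partial\ln D}{\partial\ln\Om}=\frac12\left(1-\frac JD\right),\qquad
n_t\equiv-\frac{d\ln(\Hb_0\bar t_0)}{d\ln\Om}=\frac1{2\sqrt{\OL}\,{\rm artanh}\sqrt{\OL}}-\frac{\Om}{2\OL}.
\end{equation}
Eliminating $\Hb_0$ from $\bar d_L=(1+z)D/\Hb_0$ in favor of $\bar t_0$ gives
\begin{equation}\label{eq:err}
\delta\ln\bar d_L(z)=\delta\ln\bar t_0+[n_t-n(z)]\,\delta\ln\Om .
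\end{equation}
By Eq.~\eqref{eq:cmb}, the fractional errors of $\bar t_0$ and $\Om$ are $\sigma_t=1.0\times10^{-3}$ and $\sigma_\Omega=1.73\times10^{-2}$.

We evaluate all coefficients at the fiducial value $\Om=0.315$, for which $n_t=0.282$. Table~\ref{tab:in} shows that $n(z)=n_t$ at $z\simeq2.5$. At that redshift the baseline distance is known to $0.1\%$, more than five times better than $\Hb_0$.

\begin{table}[t]
\caption{Inputs to the forecast for $\Om=0.315$. The integrals $D$ and $L$ are evaluated by Simpson's rule, and $J$ follows from the identity below Eq.~\eqref{eq:int}. Adding the matter-dominated tails gives $J(z_*)=0.603$ and $L(z_*)=0.214$. The response $S$ is defined in Eq.~\eqref{eq:S}.}
\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$z$ & $\Eb$ & $D$ & $J$ & $L$ & $n$ & $S$ & Fraction of events\\ \hline
0.5 & 1.322 & 0.439 & 0.344 & 0.040 & 0.107 & 0.276 & 0.100\\
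1.0 & 1.790 & 0.765 & 0.486 & 0.097 & 0.182 & 0.303 & 0.231\\
1.5 & 2.368 & 1.008 & 0.545 & 0.139 & 0.230 & 0.318 & 0.255\\
2.0 & 3.032 & 1.194 & 0.571 & 0.164 & 0.261 & 0.327 & 0.184\\
2.5 & 3.767 & 1.342 & 0.584 & 0.180 & 0.282 & 0.332 & 0.106\\
3.0 & 4.566 & 1.463 & 0.591 & 0.190 & 0.298 & 0.335 & 0.124\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Modeling the siren sample}\label{sec:signal}

\subsection{Population and detectability}

We use the observing scenario of Ref.~\cite{Chen}. ET+2CE detects $N=1000$ mergers with $\gamma$-ray burst counterparts, known redshifts, inclinations $\iota\le0.1$, and network signal-to-noise ratios $\rho_i\ge12$. The redshift distribution is that of Ref.~\cite{Iacovelli},
\begin{equation}\label{eq:pz}
p(z)\propto\frac{D^2}{(1+z)\Eb}\;\frac{(1+z)^{1.42}}{1+[(1+z)/2.84]^{6.04}} .
\end{equation}
We discretize it with step $0.5$ and assign the events beyond $z=3$ to $z=3$. This gives the last column of Table~\ref{tab:in}.

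The counterpart fixes the sky position, and the amplitude varies by only $0.5\%$ over $\iota\le0.1$. The fractional distance error is then that of an overall amplitude, $1/\rho_i$~\cite{Cutler}. We use only a lower limit $\rho_i\ge\rho_{\min}$, so no noise curve or mass model is needed.

\subsection{Confidence limits}

As in Ref.~\cite{Chen}, the measured distances $d_i$ are independent Gaussian variables with means $d_L^{gw}(z_i)$ and known variances. The residual $Y_i=d_i/\bar d_L(z_i)-1$ has mean $R(z_i)-1$ and standard deviation $\epsilon_i$. For the fiducial $\Lambda$CDM model, $\epsilon_i=1/\rho_i$.

Let $Y=\sum_iw_iY_i$ with $\sum_iw_i=1$. We treat the baseline errors as Gaussian and keep them to first order. They are independent of the detector noise. Whatever the correlation between $\bar t_0$ and $\Om$, Eq.~\eqref{eq:err} and the triangle inequality bound the variance of $Y$ by
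\begin{equation}\label{eq:var}
\sigma_Y^2=\sum_iw_i^2\epsilon_i^2+\Big(\sigma_t+\Big|n_t-\sum_iw_in(z_i)\Big|\,\sigma_\Omega\Big)^2 .
\end{equation}
Put $m_i(g)=[1-g\,b(z_i)]^{-1/2}-1$, and let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop:stat}
In this Gaussian model the following statements hold.
\begin{enumerate}
\item[(a)] Let $w_i\ge0$. For every monotone model, the interval of values $g<1$ defined by
\begin{equation}\label{eq:CI}
\min(0,Y-k\sigma_Y)\le\sum_iw_im_i(g)\le\max(0,Y+k\sigma_Y)
\end{equation}
contains $1-1/\phi(z)$ for all $z\ge0$ at once, with probability at least $2\Phi(k)-1$.
\item[(b)] Suppose that the baseline is known exactly, and fix $g_1<1$ with $g_1\ne0$. Consider tests of $\Lambda$CDM, at level $\Phi(-k)$, against all monotone models with $g/g_1\ge1$. The one-sided test on $Y$ with $w_i\propto|m_i(g_1)|/\epsilon_i^2$ has the largest possible worst-case power. This power is $\Phi(A-k)$, where $A^2=\sum_im_i(g_1)^2/\epsilon_i^2$.
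\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm}(b), $0\le s\,m_i(g)\le s[R(z_i)-1]$ for every $i$. Hence $\sum_iw_im_i(g)$ lies between zero and the mean of $Y$. That mean is within $k\sigma_Y$ of $Y$ with the stated probability, and then the true $g$ satisfies Eq.~\eqref{eq:CI}. Each $m_i$ is increasing and vanishes at zero, so Eq.~\eqref{eq:CI} defines an interval containing zero. As $1-1/\phi(z)$ lies between zero and $g$, this proves (a).

For (b), the same inequalities show that the mean of $Y$ is displaced by at least $A$ standard deviations, in the direction of $g_1$, under every alternative. The power is thus at least $\Phi(A-k)$. Against the model~\eqref{eq:sqrt} with $g=g_1$, this test is the likelihood-ratio test and has exactly that power. By the Neyman--Pearson lemma, no test of the same level does better against that model.
\end{proof}

\section{Results and discussion}\label{sec:results}

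We begin with the power-law model and expand about the fiducial value $\beta=0$. Write $X_0=\bar X(1-2\ell\beta)+O(\beta^2)$. Equation~\eqref{eq:power} gives $H^2-\Hb^2=2\beta\bar X(\ln\Eb-\ell)$ to first order, and hence
\[
\Hb_0(\chi-\cb)=\beta\,\OL(\ell J-L).
\]
The condition~\eqref{eq:anchor} fixes $\ell=L(z_*)/J(z_*)=0.355$. Including the friction factor, we obtain $R=1+\beta S(z)+O(\beta^2)$ with
\begin{equation}\label{eq:S}
S(z)=\frac{\OL}{2}\left(1-\frac1{\Eb^2}\right)+\OL\,\frac{\ell J(z)-L(z)}{D(z)} .
\end{equation}
The response is $0.243$ at $z=0$ and approaches $0.34$ at high redshift. Relative to the baseline, the signal is a nearly uniform rescaling of all siren distances.

The estimator $\hat\beta=Y/\sum_iw_iS(z_i)$ is unbiased to first order, and its error satisfies
\begin{equation}\label{eq:dbeta}
\Delta\beta\le\frac{\sigma_Y}{\sum_iw_iS(z_i)} .
\end{equation}
This includes the uncertainty in the other two cosmological parameters. By the Cram\'er--Rao inequality, the marginalized Fisher error of the joint siren and CMB likelihood is no larger. Theorem~\ref{thm} also excludes distant solutions with $R\simeq1$. Indeed, $R\simeq1$ forces $\phi_0\simeq1$ and $H_0\simeq\Hb_0$, and Eq.~\eqref{eq:power} then forces $\beta\simeq0$.

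The averages over Table~\ref{tab:in} are
\begin{equation}
\langle S\rangle=0.316,\quad\langle b\rangle=0.572,\quad\langle n\rangle=0.226,\quad
{\rm Var}(n)=3.1\times10^{-3},\quad{\rm Cov}(n,S)=9.5\times10^{-4}.
\end{equation}
We use two sets of weights. Equal weights give
\begin{equation}\label{eq:A}
\Delta\beta\le\frac1{0.316}\left[\frac1{N\rho_{\min}^2}+(2.0\times10^{-3})^2\right]^{1/2}.
\end{equation}
The weights $w_i=N^{-1}\{1+(n_t-\langle n\rangle)[n(z_i)-\langle n\rangle]/{\rm Var}(n)\}$ remove $\sigma_\Omega$ from Eq.~\eqref{eq:var}. They have $\sum_iw_i^2=2.0/N$ and $\sum_iw_iS(z_i)=0.333$, so that
\begin{equation}\label{eq:B}
\Delta\beta\le\frac1{0.333}\left[\frac{2.0}{N\rho_{\min}^2}+(1.0\times10^{-3})^2\right]^{1/2}.
\end{equation}

Table~\ref{tab:out} lists the smaller of the two bounds. With every event at the threshold $\rho=12$, we find $\Delta\beta=0.010$, about one third of the error in Ref.~\cite{Chen}. Louder samples approach $\Delta\beta=0.003$. The gain comes from calibrating with the CMB in place of supernovae and low-redshift baryon acoustic oscillations. It depends little on Eq.~\eqref{eq:pz}: placing all the threshold events at $z=1$ gives $0.013$. Doubling every distance error in the threshold sample gives $0.018$.

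\begin{table}[t]
\caption{Forecast 68\% errors for 1000 sirens. The row with $\rho_{\min}=12$ uses only the detection threshold, and the last two rows illustrate louder samples. The third column adds a lensing scatter of $6\%$ per event, close to the rms value of the fit in Ref.~\cite{Hirata} for this population. The last column omits lensing.}
\label{tab:out}
\begin{ruledtabular}
\begin{tabular}{lccc}
Analysis & $\Delta\beta$ & $\Delta\beta$ with lensing & Limit on $\sup_z|1-1/f_T|$\\ \hline
Chen \emph{et al.}~\cite{Chen} & 0.03 & $\cdots$ & 0.02 (power law only)\\
This work, $\rho_{\min}=12$ & 0.010 & 0.012 & 0.012 (all monotone $f$)\\
This work, $\rho_{\min}=30$ & 0.005 & 0.009 & 0.008 (all monotone $f$)\\
This work, $\rho_{\min}=50$ & 0.004 & 0.009 & 0.007 (all monotone $f$)\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next drop the power-law assumption. For equal weights and a null result $Y=0$, Eq.~\eqref{eq:CI} with $k=1$ gives $|g|\le2\sigma_Y/\langle b\rangle$, up to a relative correction of order $\sigma_Y$. The threshold sample has $\sigma_Y=3.3\times10^{-3}$, and therefore
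\begin{equation}
\sup_{z\ge0}\left|1-\frac1{f_T}\right|\le0.012\qquad\text{for every monotone }f .
\end{equation}
For comparison, $\Delta\beta=0.03$ corresponds to $\Delta g\simeq\OL\Delta\beta=0.02$. The limit for the whole class is thus tighter than the earlier one-parameter forecast.

Theorem~\ref{thm}(c) similarly limits $|H_0/\Hb_0-1|$ to $2\sigma_Y=0.66\%$. Adding the error of $\Hb_0$ linearly gives $1.2\%$. This does not improve on the power-law determination of $H_0$ in Ref.~\cite{Chen}, but it requires no formula for $f$. The same inequality tests proposed solutions of the Hubble tension. Any monotone model that reaches $H_0=73.04\ {\rm km\,s^{-1}Mpc^{-1}}$~\cite{Riess} must have
\begin{equation}
R(z)\le\sqrt{67.19/73.04}\simeq0.959\qquad\text{for all }0<z\le z_* .
\end{equation}
This deficit is at least $12\sigma_Y$ for 1000 threshold events, and about $5\sigma_Y$ for 100.

Smaller errors on $\beta$ have been quoted under other assumptions. Reference~\cite{Nunes} reports single-event errors of $10^{-3}$ and below, with $H_0$ and $\Omega_m$ held fixed. In that setting the response is Eq.~\eqref{eq:S} with $\ell=0$. Its modulus is at most $\OL/2$, because $0\le\Eb^{-2}\ln\Eb\le1/(2e)$. One event therefore gives $\Delta\beta\ge2/(\OL\rho)$, and an error of $10^{-3}$ would need $\rho\gtrsim3000$. For this reason we do not use those figures as a benchmark.

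Kumar, Nunes, and Yadav~\cite{Kumar} report $\Delta\beta=2\times10^{-4}$ from the effect of $f(T)$ scalar perturbations on the CMB spectra. Lunar laser ranging also gives a tighter limit than ours if the local Newton constant follows the cosmological $G/f_T$~\cite{Wei}. We do not improve on these two numbers. The first relies on the scalar sector, where the theory has a known strong-coupling problem~\cite{Bahamonde}, and the second on the behavior of $f_T$ in the Solar System. Our improvement concerns tests based on the background and on GW propagation.

The results have the following limitations. Theorem~\ref{thm} does not cover phantom crossing. The errors in Eq.~\eqref{eq:cmb} assume flatness, standard recombination, and a fixed neutrino mass, and we neglect the effect of $f(T)$ perturbations on these parameter estimates. As in Ref.~\cite{Chen}, we do not model selection bias or detector calibration. A common amplitude error $\kappa$ would add about $3\kappa$ to $\Delta\beta$ in quadrature, so $\kappa$ must be below about $0.3\%$ to retain most of the gain. Finally, Eq.~\eqref{eq:dgw} uses the cosmological values of $f_T$ at the source and the detector. Local screening could suppress the friction signal~\cite{Dalang}, which would affect our forecast and the earlier ones alike.

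\section{Conclusion}\label{sec:concl}

At low redshift, GW friction cancels the leading effect of the dark energy equation of state in every $f(T)$ model. Relative to the CMB baseline, however, friction and expansion shift the siren distance in the same direction for every monotone model. One distance ratio then gives sharp bounds on the entire history of $f_T$ and on $H_0$. A weighted mean of the siren residuals turns these bounds into confidence limits valid for the whole class, and it is the optimal test when the baseline is known.

For 1000 bright sirens observed by ET+2CE, present CMB data give $\Delta\beta=0.010$ at the detection threshold and $0.005$ at a signal-to-noise ratio of 30, compared with the earlier $0.03$. Without a formula for $f$, the threshold sample limits deviations of the gravitational coupling to $1.2\%$. It would also detect or exclude any monotone model that reaches the local value of the Hubble constant.

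\end{document}
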